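\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gal}{\operatorname{Gal}}

\newtheorem{tm}{Theorem}
\newtheorem{lem}[tm]{Lemma}
\newtheorem{prop}[tm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[tm]{Definition}
\newtheorem{rem}[tm]{Remark}

\begin{document}

\title{Torsion groups of elliptic curves over almost all quadratic and cubic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that over $100\%$ of cubic fields the torsion group of every elliptic curve is one of twenty groups: the fifteen groups of Mazur and five others. Over $100\%$ of quadratic fields we give the exact list of torsion groups in terms of congruences on the discriminant. There are $32$ such lists, and we compute the density of each. In particular, Mazur's theorem remains true over a set of quadratic fields of density exactly $1139/36864$. The quadratic results use the recent proof of Goldfeld's conjecture.
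\end{abstract}

\textbf{Keywords} Torsion group, Elliptic curves, Quadratic fields, Cubic fields

\section{Introduction.}

For a number field $K$, let $\Phi(K)$ be the set of groups that occur as $E(K)_{tors}$ for some elliptic curve $E$ over $K$. We write $C_m=\Z/m\Z$ and $C_{m,n}=C_m\oplus C_n$. Mazur \cite{Maz} proved that $\Phi(\Q)$ consists of the fifteen groups $C_m$ ($m\leq 10$ or $m=12$) and $C_{2,2m}$ ($m\leq 4$). Put
$$\mathcal E=\{C_{11},\ C_{14},\ C_{15},\ C_{2,10},\ C_{2,12}\}.$$
The modular curves attached to these five groups are elliptic curves. The first part of the following theorem is due to Kenku and Momose \cite{KM} and Kamienny \cite{Kam}, and the second to Derickx, Etropolski, van Hoeij, Morrow and Zureick-Brown \cite{DEHMZ}.

\begin{tm}\label{known}
a) The union of the sets $\Phi(K)$ over all quadratic fields is
$$\Phi(\Q)\cup\mathcal E\cup\{C_{13},\ C_{16},\ C_{18},\ C_{3,3},\ C_{3,6},\ C_{4,4}\}.$$
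b) The union over all cubic fields is
$$\Phi(\Q)\cup\mathcal E\cup\{C_{13},\ C_{16},\ C_{18},\ C_{20},\ C_{21},\ C_{2,14}\}.$$
\end{tm}

Kamienny and Najman \cite{KN} asked what $\Phi(K)$ is for an individual quadratic field, and how many fields admit a given group. The first question has been answered for $\Q(\sqrt d)$ with $|d|<800$; see \cite{Trb} and \cite{BD}. For the second, it was predicted in \cite{KN} that each group in $\mathcal E$ occurs over half of the quadratic fields. The lower bounds proved there do not reach a positive proportion.

Here we study $\Phi(K)$ for a typical field. Fields of a given degree are ordered by the absolute value of the discriminant $\Delta$, and ``almost all'' means outside a set of density zero.

\begin{tm}\label{cubic}
For almost all cubic fields $K$ one has $\Phi(K)\subseteq\Phi(\Q)\cup\mathcal E$.
\end{tm}

In degree two we can say which groups of $\mathcal E$ occur. Let $s$ be the sign of $\Delta$, and define the following signs, each equal to $-1$ when the stated condition fails:
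$$\sigma_q=1 \text{ if $q$ splits in $K$},\qquad \nu_q=1 \text{ if $q$ is not inert in $K$},$$
$$\alpha=1 \text{ if $\Delta$ is odd},\qquad \beta=1 \text{ if } \Delta\equiv 1 \text{ or } 4\pmod 8.$$
To each $T\in\mathcal E$ we attach a sign $w_T(K)$ by the table
\begin{equation}\label{signs}
\begin{array}{c|ccccc}
T& C_{11}&C_{14}&C_{15}&C_{2,10}&C_{2,12}\\ \hline
w_T(K)& s\sigma_{11}& s\nu_2\sigma_7& s\nu_3\sigma_5& s\alpha\nu_5& s\beta\nu_3
\end{array}
\end{equation}

\begin{tm}\label{quad}
For almost all quadratic fields $K$,
$$\Phi(K)=\Phi(\Q)\cup\{T\in\mathcal E:\ w_T(K)=-1\}.$$
\end{tm}

All $32$ subsets of $\mathcal E$ arise with positive density, and the densities are given in Theorem \ref{dens}.

Theorem \ref{quad} rests on Goldfeld's conjecture, proved in the recent preprints of Smith \cite{Smi} and OpenAI \cite{OAI}. It also needs the groups $C_{13}$, $C_{16}$, $C_{18}$ to be rare. For $C_{13}$ and $C_{18}$ this goes back to Krumm \cite{Kru}, and a result covering every curve of genus at least $2$ over quadratic fields has just appeared \cite{QF}. Our contribution in degree two is therefore the explicit rule and its distribution.

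Theorem \ref{cubic} depends on none of these preprints. It does not follow formally from \cite{QF}, since a set of discriminants of density zero could still carry a positive proportion of the cubic fields. The general density results for fields generated by the fibres of a cover in \cite{KL} and \cite{NP} assume the $abc$ conjecture, through a theorem of Granville \cite{Gra}. We count the fibres directly instead, after discarding one large ramified prime.

These are statistical results, and they fall short of a method that determines $\Phi(K)$ for every quadratic field. We also do not find the densities of the five groups of $\mathcal E$ among cubic fields.

\section{Fields generated by the fibres of a map}

Let $n\in\{2,3\}$, let $X$ be a smooth projective geometrically integral curve of genus $g$ over $\Q$, and let $\varphi:X\to\PP^1$ be a map of degree $n$ defined over $\Q$. We say that a field $K$ of degree $n$ \emph{comes from} $\varphi$ if some rational fibre of $\varphi$ is isomorphic to $\operatorname{Spec}K$.

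Let $F,G\in\Z[u,v]$ be squarefree binary forms whose zeros are the branch points with ramification index $2$ and $3$ respectively. Put $a=\deg F$ and $b=\deg G$. By the Riemann--Hurwitz formula,
\begin{equation}\label{RH}
a+2b=2g+2n-2.
\end{equation}
Rational points of $\PP^1$ are written $(u:v)$ with $u,v$ coprime integers. The first lemma is a case of a theorem of Beckmann \cite{Bec}.

\begin{lem}\label{ram}
There is a finite set $S$ of primes with the following property. Suppose that the fibre over $(u:v)$ is $\operatorname{Spec}K$ for a field $K$, and let $q\notin S$. Then $K$ has a prime of ramification index $2$ above $q$ if and only if $v_q(F(u,v))$ is odd. It has one of index $3$ if and only if $3\nmid v_q(G(u,v))$.
\end{lem}

\begin{proof}
For large $q$ the map extends to a tame cover of $\PP^1_{\Z_q}$ with \'etale branch divisor. Let $\tau$ be a local equation of this divisor. By Abhyankar's lemma the cover is, \'etale locally, a disjoint union of covers $z^e=\tau$, where $e$ runs through the geometric ramification indices. After specialization, such a cover has ramification index $e/\gcd(e,v_q(\tau))$.
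\end{proof}

Put $m^*=m$ for $m\neq1$, and $1^*=0$. We call a pair $(a',b)$ \emph{large} if
$$\frac{(a')^*}{2}+\frac{2b^*}{3}>2.$$
The next lemma follows the covering method of Darmon and Granville \cite{DG}. To make it quantitative we use the theorem of Dimitrov, Gao and Habegger \cite{DGH}: a curve $Y$ of genus at least $2$ over a number field $k$ satisfies $\#Y(k)\leq c^{1+r}$, where $r$ is the rank of its Jacobian over $k$ and $c$ depends only on the genus and on $[k:\Q]$. As usual, $\omega(m)$ is the number of prime factors of $m$.

\begin{lem}\label{count}
Let $F',G\in\Z[u,v]$ be coprime squarefree forms whose degrees $(a',b)$ form a large pair, and let $S$ be a finite set of primes. There is a constant $C$ such that, for every squarefree $m$, at most $C^{1+\omega(m)}$ points $(u:v)$ with $F'(u,v)G(u,v)\neq0$ satisfy
$$2\mid v_q(F'(u,v))\ \text{ for all } q\notin S \text{ with } q\nmid m,$$
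$$3\mid v_q(G(u,v))\ \text{ for all } q\notin S.$$
\end{lem}

\begin{proof}
Choose a number field $k\ni\zeta_3$ over which $F'$ splits into linear forms $\lambda_i$ and $G$ into linear forms $\mu_j$. Enlarge $S$ so that the following hold: the linear forms have $S$-integral coefficients, their pairwise resultants are $S$-units, and their products equal $F'$ and $G$ up to $S$-units. A prime of $k$ not above $S$ then divides at most one of the numbers $\lambda_i(u,v)$, $\mu_j(u,v)$.

Let $(u:v)$ be as in the statement. The ratios $(\lambda_i/\lambda_1)(u,v)$ lie in the subgroup $V_m\subset k^*/k^{*2}$ of classes having even valuation away from $S$ and $m$. The ratios $(\mu_j/\mu_1)(u,v)$ lie in the subgroup $W\subset k^*/k^{*3}$ of classes having valuation divisible by $3$ away from $S$. The group $W$ is finite, and $\dim_{\F_2}V_m\ll1+\omega(m)$. Thus $(u:v)$ lifts to a $k$-point on the smooth projective model of one of the curves
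$$Y_{c,c'}:\qquad y_i^2=c_i\lambda_i/\lambda_1\quad(2\leq i\leq a'),\qquad z_j^3=c'_j\mu_j/\mu_1\quad(2\leq j\leq b),$$
with $c_i\in V_m$ and $c'_j\in W$.

By Kummer theory $Y_{c,c'}$ is a geometrically integral abelian cover of $\PP^1$. It has ramification index $2$ over $(a')^*$ points and index $3$ over $b^*$ points. As $(a',b)$ is large, its genus is at least $2$.

Fix $c'$. The group $H$ of sign changes of the $y_i$ acts on $Y_{1,c'}$, so the Jacobian of this curve is isogenous over $k$ to a product $\prod_\chi A_\chi$ indexed by the characters of $H$. The Jacobian of $Y_{c,c'}$ is isogenous to a product of quadratic twists of the $A_\chi$ by elements of $V_m$.

A quadratic twist does not change the Galois module $A_\chi[2]$. The $2$-Selmer group of each twist consists of classes in $H^1(k,A_\chi[2])$ unramified outside $m$ and a fixed finite set, so its dimension is $O(1+\omega(m))$. The same bound holds for the rank, and \cite{DGH} gives $\#Y_{c,c'}(k)\leq C_1^{1+\omega(m)}$. Summing over $c$ and $c'$ proves the lemma.
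\end{proof}

\begin{df}
The map $\varphi$ is \emph{sparse} if there is a factorization $F=F_0F_1\cdots F_r$ in $\Z[u,v]$, with $r\geq0$, such that\\
(i) some element of $\Gal(\overline\Q/\Q)$ fixes no zero of $F_0$, and\\
(ii) the pair $(a-\deg F_i,\,b)$ is large for $1\leq i\leq r$.
\end{df}

Condition (i) is empty when $F_0$ is constant. By Jordan's theorem it holds when $F_0$ is irreducible of degree at least $2$. It also holds if $F_0$ has no zero in $\PP^1(\F_q)$ for one prime $q$, since any Frobenius element at $q$ then fixes no zero.

We need two facts about counting fields of degree $n$.

\medskip
\noindent(A) There are $c_n,A,\eta>0$ and a multiplicative function $\rho$, with $\rho(q)=1/q+O(1/q^2)$, such that for squarefree $m$ the number of fields with $|\Delta|\leq B$ and $m\mid\Delta$ is
$$c_n\rho(m)B+O(m^AB^{1-\eta}).$$

\noindent(B) The number of cubic fields with $|\Delta|\leq B$ that are totally ramified at some prime larger than $R$ is $O(B/R)$.

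\medskip
\noindent Statement (A) is elementary for $n=2$ and is contained in \cite{TT} for $n=3$. Statement (B) is the uniformity estimate of Davenport and Heilbronn \cite{DH}.

\begin{prop}\label{zero}
If $\varphi$ is sparse, then the fields coming from $\varphi$ have density zero among the fields of degree $n$.
\end{prop}

\begin{proof}
Fix $R$. Enlarge the set $S$ of Lemma \ref{ram} so that it contains the primes up to $R$ and the primes modulo which $FG$ is not squarefree. By (B) it is enough to prove the following for each $R$: among the fields coming from $\varphi$ with $|\Delta|\leq B$, only $o(B)$ have no ramification index $3$ outside $S$. In such a field a prime $q\notin S$ ramifies exactly when $v_q(F(u,v))$ is odd.

Let $\mathcal P$ be the set of primes $q\notin S$ for which $F_0$ has no zero in $\PP^1(\F_q)$. It has positive density, by (i) and Chebotarev's theorem. Let $C$ be an integer for which Lemma \ref{count} holds for all the pairs $(F/F_i,\,G)$ with $1\leq i\leq r$, and put $z=(\log B)^C$.

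Suppose first that the field attached to $(u:v)$ ramifies at a prime $q\in\mathcal P$ with $q>z$. Then $q$ divides $F_i(u,v)$ for some $i\geq1$, and it does not divide $(F/F_i)(u,v)$. Let $m$ be the product of the primes outside $S$ at which $(F/F_i)(u,v)$ has odd valuation. These primes all ramify and differ from $q$, so $m\leq B/z$. By Lemma \ref{count}, the number of such points $(u:v)$ is at most
$$r\sum_{m\leq B/z}C^{1+\omega(m)}\ll\frac Bz(\log B)^{C-1}=\frac B{\log B}.$$

It remains to count the fields that ramify at no prime of $\mathcal P$ larger than $z$. Here we may count all fields of degree $n$. Put $\delta=\eta/(4A+4)$ and $\mathcal P'=\mathcal P\cap(z,B^\delta]$. Let $N(K)$ be the number of primes of $\mathcal P'$ that ramify in $K$, and put $M=\sum_{q\in\mathcal P'}\rho(q)$. Then $M\asymp\log\log B$. Applying (A) to products of at most two primes of $\mathcal P'$ gives
$$\sum_{|\Delta|\leq B}(N(K)-M)^2\ll BM+B^{1-\eta/2}M^2\ll BM.$$
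Hence $N(K)=0$ for only $O(B/M)=o(B)$ fields.
\end{proof}

\section{Groups that occur over few fields}

Write $X_1(m)$ and $X_1(m,n)$ for the modular curves attached to $C_m$ and $C_{m,n}$. The curves $X_1(13)$, $X_1(16)$, $X_1(18)$ have genus $2$, and $X_1(20)$, $X_1(2,14)$, $X_1(21)$ have genus $3$, $4$, $5$. All six Jacobians have finitely many rational points \cite{DEHMZ}. For the first three the numbers of points are $19$, $20$ and $21$; see \cite{BD}. We use the models listed in \cite{KN}:
\begin{align*}
X_1(13)&:\ y^2=x^6-2x^5+x^4-2x^3+6x^2-4x+1,\\
X_1(16)&:\ y^2=x(x^2+1)(x^2+2x-1),\\
X_1(18)&:\ y^2=x^6+2x^5+5x^4+10x^3+10x^2+4x+1.
\end{align*}
Their rational points are cusps, and lie above $\{0,1,\infty\}$, $\{0,\pm1,\infty\}$ and $\{0,-1,\infty\}$ respectively.

\begin{lem}\label{pencil}
Let $X$ be a curve of genus at least $2$ whose Jacobian has finitely many rational points, and let $n\in\{2,3\}$. If every map $X\to\PP^1$ of degree $n$ over $\Q$ is sparse, then $X(K)=X(\Q)$ for almost all fields $K$ of degree $n$.
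\end{lem}

\begin{proof}
A point of $X(K)\setminus X(\Q)$ gives an irreducible rational divisor $D$ of degree $n$. These divisors fall into finitely many linear equivalence classes, and $h^0(D)\leq2$ by the theorems of Riemann--Roch and Clifford.

A class with $h^0(D)=1$ accounts for one field. If $h^0(D)=2$, the base locus of $|D|$ is a proper rational subdivisor of $D$, so it is empty. Then $K$ comes from the map defined by $|D|$, and Proposition \ref{zero} applies.
\end{proof}

For cubic fields most maps are handled by their branching data alone.

\begin{lem}\label{comb}
A map of degree $3$ on a curve of genus $g\geq2$ is sparse, except possibly when $g=2$ and $(a,b)$ is $(2,3)$ or $(6,1)$.
\end{lem}

\begin{proof}
Let $F_1,\dots,F_r$ be the irreducible factors of $F$ for which $(a-\deg F_i,b)$ is large, and let $F_0$ be the product of the others. We must check (i). By (\ref{RH}) we have $a+2b=2g+4$.

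If $b\geq4$, every pair $(a',b)$ is large, so $F_0$ is constant.

If $b\in\{2,3\}$, then $a\geq4$ outside the excluded case, and $(a',b)$ is large for $a'\geq2$. An irreducible factor of $F_0$ thus has degree at least $a-1\geq3$. There is at most one such factor.

If $b\leq1$, then $a\geq8$ outside the excluded case, and $(a',b)$ is large for $a'\geq5$. An irreducible factor of $F_0$ thus has degree at least $a-4$. There is at most one, unless $F_0$ is a product of two irreducible quartics. In that case a Sylow $2$-subgroup of the Galois group is transitive on the zeros of each quartic. In a transitive $2$-group on four letters, at most $3/8$ of the elements have a fixed point. Hence some element fixes none of the eight zeros.
\end{proof}

We now treat the two remaining types on the modular curves.

\begin{lem}\label{23}
On $X_1(13)$, $X_1(16)$ and $X_1(18)$, every map of degree $3$ with $(a,b)=(2,3)$ is sparse.
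\end{lem}

\begin{proof}
Let $D$ be a rational fibre, $Q_1,Q_2,Q_3$ the points of index $3$, and $R_1,R_2$ the points of index $2$. The class $t=[Q_1+Q_2+Q_3-D]$ is rational and is killed by $3$. It is nonzero, because the only member of $|D|$ containing $Q_1$ is $3Q_1$. So the curve is $X_1(18)$.

Let $\kappa$ be the canonical class. The Riemann--Hurwitz formula gives $\kappa=2t+[R_1+R_2]$, that is, $[R_1+R_2]=\kappa+t$. This class contains only one effective divisor.

The equation of $X_1(18)$ can be written
$$9y^2=(x^3-3x^2-6x-1)^2+8(x^2+x+1)^3.$$
The divisors of the functions $3y\pm(x^3-3x^2-6x-1)$ show that each of the two rational points of order $3$ on the Jacobian has the form $[R+R']-\kappa$, where $R,R'$ are conjugate points above the roots of $x^2+x+1$. Hence $R_1$ and $R_2$ are conjugate. They lie in different fibres, as the degree is $3$. So $F$ is an irreducible quadratic form, and we take $F_0=F$.
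\end{proof}

\begin{lem}\label{61}
On the same curves, every map of degree $3$ with $(a,b)=(6,1)$ is sparse.
\end{lem}

\begin{proof}
The unique point $Q$ of index $3$ is rational, and the map is given by $|3Q|$. This system has no base point, so $Q$ is not a Weierstrass point.

The substitutions $x\mapsto1/(1-x)$, $x\mapsto-1/x$ and $x\mapsto-1/(1+x)$ lift to automorphisms over $\Q$ of $X_1(13)$, $X_1(16)$ and $X_1(18)$ respectively. Together with the hyperelliptic involution, they permute the rational non-Weierstrass points transitively. It is thus enough to treat one point $Q$ on each curve.

On $X_1(16)$ we first replace $x$ by $(x+1)/(x-1)$. Each curve then has a model $y^2=c(x)^2-4e(x)$, with $c$ and $e$ as below. The function $t=(y+c)/2$ has a triple pole at one of the points at infinity, no other pole, and satisfies
$$t^2-c(x)t+e(x)=0.$$
Let $d(t)$ be the discriminant of this equation as a cubic in $x$. One finds
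$$\begin{array}{c|c|c|l}
m&c&e&-d(t)\\ \hline
13&x^3-x^2-1&x-x^2&(t+1)(27t^5+31t^4+6t^3-6t^2-5t-1)\\
16&x^3+x^2-x+1&x^2&t(27t^5-76t^4+74t^3-40t^2+15t-4)\\
18&x^3+x^2+2x+3&2x+2&t(t-1)(27t^4-103t^3+144t^2-96t+32)
\end{array}$$
The six zeros of $F$ are roots of the sextic $d$, so they are all of its roots.

In each row, let $F_0$ be the last factor. Its values modulo $5$ at $t=0,1,2,3,4$ are
$$(4,2,3,4,1),\qquad(1,1,1,4,4),\qquad(2,4,4,1,2)$$
respectively, and its leading coefficient is prime to $5$. This proves (i). The other factors are linear and $(5,1)$ is large, which proves (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{cubic}]
By Lemmas \ref{comb}, \ref{23} and \ref{61}, every map of degree $3$ over $\Q$ on each of the six curves is sparse. By Lemma \ref{pencil}, over almost all cubic fields these curves have only their rational points, and these are cusps by Mazur's theorem. Now apply Theorem \ref{known} b).
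\end{proof}

The same argument gives a short proof of the quadratic statement that we need, which is also a case of \cite{QF}.

\begin{prop}\label{g2}
Over almost all quadratic fields, none of $C_{13}$, $C_{16}$, $C_{18}$ is the torsion group of an elliptic curve.
\end{prop}

\begin{proof}
Up to automorphisms of $\PP^1$, the only map of degree $2$ on each curve is $x$. The sextic forms of $X_1(13)$ and $X_1(18)$ have no zero in $\PP^1(\F_2)$, so we take $F_0=F$. For $X_1(16)$ we take $F_1=u$, $F_2=v$ and
$$F_0=(u^2+v^2)(u^2+2uv-v^2),$$
which has no zero in $\PP^1(\F_3)$. The pair $(5,0)$ is large, so $x$ is sparse in all three cases and Lemma \ref{pencil} applies.
\end{proof}

\section{The five elliptic modular curves}

For $T\in\mathcal E$ let $X_T$ be the corresponding modular curve. These are elliptic curves of analytic rank $0$ over $\Q$, with conductors $11,14,15,20,24$ in the order of (\ref{signs}). From Cremona's tables \cite{Cre} we take the following data.

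The multiplicative reduction is split at $11$ for conductor $11$, at $7$ for conductor $14$, and at $5$ for conductor $15$. At all other multiplicative primes it is non-split. The twists of the last two curves by $1,-4,8,-8$ have these conductors and root numbers:
\begin{equation}\label{twists}
\begin{array}{c|cccc}
&1&-4&8&-8\\ \hline
X_1(2,10)&20,\ +&80,\ +&320,\ +&320,\ -\\
X_1(2,12)&24,\ +&48,\ +&192,\ +&192,\ +
\end{array}
\end{equation}

\begin{lem}\label{root}
For every quadratic field $K$, the twist of $X_T$ by $\Delta$ has root number $w_T(K)$.
\end{lem}

\begin{proof}
Since $X_T$ has root number $+1$ over $\Q$, we may compute the root number of $X_T$ over $K$ instead. It is a product of local factors \cite{Roh}. The factor is $-1$ at an archimedean place or a place of split multiplicative reduction. It is $+1$ at a place of good or non-split multiplicative reduction.

Hence the archimedean places contribute $s$. A prime $q$ of split multiplicative reduction contributes $\sigma_q$. A prime of non-split multiplicative reduction contributes $\nu_q$, since the reduction becomes split exactly when $q$ is inert. This settles the first three curves.

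For the last two, the contribution of the places above $2$ depends only on the algebra $K\otimes\Q_2$. We may therefore determine it from discriminants prime to $15$. Write $\Delta=\Delta_2\Delta'$, where $\Delta_2\in\{1,-4,8,-8\}$ and $\Delta'\equiv1\pmod4$. Let $N,w$ be the entry of (\ref{twists}) under $\Delta_2$. The twist by $\Delta$ has root number $w\chi_{\Delta'}(-N)$, where $\chi$ denotes the Kronecker character.

For $X_1(2,10)$ we divide this by $s\nu_5=\chi_\Delta(-5)$. The quotient is $w\chi_{\Delta_2}(-5)$, which takes the values $+,-,-,-$ in the four columns. This is $\alpha$.

For $X_1(2,12)$ we divide by $s\nu_3=\chi_\Delta(-3)$. The quotient is $\chi_\Delta(2)$ in the first column. In the other three it is $w\chi_{\Delta_2}(-3)$, which takes the values $+,-,-$. This is $\beta$.
\end{proof}

We use Goldfeld's conjecture in the following form, proved in \cite{OAI} on the basis of Smith's theorem \cite{Smi} on $2^\infty$-Selmer coranks.

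\begin{tm}\label{gold}
Let $E$ be an elliptic curve over $\Q$. Among the squarefree integers $d$, ordered by absolute value, those for which the twist of $E$ by $d$ has analytic rank $0$ have density $1/2$, and so do those for which it has analytic rank $1$.
\end{tm}

\begin{proof}[Proof of Theorem \ref{quad}]
The groups of $\Phi(\Q)$ occur over every quadratic field \cite[Section 2]{Trb}. By the Weil pairing, $C_{3,3}$, $C_{3,6}$ and $C_{4,4}$ can occur only over $\Q(\sqrt{-3})$ and $\Q(i)$. In view of Theorem \ref{known} a) and Proposition \ref{g2}, only the groups $T\in\mathcal E$ remain.

No other group in Theorem \ref{known} a) contains $T$. So $T\in\Phi(K)$ if and only if $X_T(K)$ has a point that is not a cusp. By Northcott's theorem, $X_T$ has finitely many torsion points of degree at most $2$, and its rational points are cusps. Hence, for all but finitely many $K$, we have $T\in\Phi(K)$ if and only if the twist of $X_T$ by $\Delta$ has positive rank.

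Since $|d|\leq|\Delta|\leq4|d|$, sets of density zero are the same for the two orderings. By Theorem \ref{gold}, for almost all $K$ each of the five twists has analytic rank at most $1$. By the theorems of Gross--Zagier \cite{GZ} and Kolyvagin \cite{Kol}, its rank is then $1$ if its root number is $-1$, and $0$ otherwise. Lemma \ref{root} finishes the proof.
\end{proof}

\begin{rem}
The discriminants of least absolute value with $w_T(K)=-1$ are $-7$, $-8$ and $13$ for $T=C_{11}$, $C_{2,10}$ and $C_{2,12}$. These are the smallest fields found for these groups by descent in \cite{KN}.
\end{rem}

\section{Number of fields with a given list}

For $\mathcal S\subseteq\mathcal E$, let $\delta(\mathcal S)$ be the density of the quadratic fields with $\Phi(K)=\Phi(\Q)\cup\mathcal S$.

\begin{tm}\label{dens}
a) Each $\delta(\mathcal S)$ exists, and $\delta(\mathcal S)=\delta(\mathcal E\setminus\mathcal S)$. Each group in $\mathcal E$ occurs over a set of quadratic fields of density $1/2$.\\
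b) Suppose $C_{11}\notin\mathcal S$. Then $110592\,\delta(\mathcal S)$ is the entry of the following table whose row and column labels together make up $\mathcal S$.
$$\begin{array}{c|cccc}
&\emptyset&C_{14}&C_{15}&C_{14},C_{15}\\ \hline
\emptyset&3417&3871&3393&3079\\
C_{2,10}&3403&3181&3371&3933\\
C_{2,12}&3951&3337&3143&3329\\
C_{2,10},C_{2,12}&3173&3411&3893&3411
\end{array}$$
In particular, the quadratic fields with $\Phi(K)=\Phi(\Q)$ have density $1139/36864$.
\end{tm}

\begin{proof}
By Theorem \ref{quad} we need only the joint distribution of the signs (\ref{signs}). Conditions on a quadratic field at finitely many places are independent. The sign $s$ is uniformly distributed. An odd prime $q$ ramifies with probability $1/(q+1)$, and is otherwise equally likely to split or to be inert. At the prime $2$, the triple $(\nu_2,\alpha,\beta)$ takes the values
$$(+,+,+),\quad(-,+,-),\quad(+,-,+),\quad(+,-,-)$$
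with probabilities $\frac13,\frac13,\frac16,\frac16$. Changing $s$ reverses all five signs, and a) follows.

For b), note that $\nu_3=1$ with probability $\frac58$, that $\sigma_7=1$ with probability $\frac7{16}$, and that $\sigma_{11}=1$ with probability $\frac{11}{24}$. The pair $(\sigma_5,\nu_5)$ takes the values $(+,+)$, $(-,-)$, $(-,+)$ with probabilities $\frac5{12},\frac5{12},\frac2{12}$.

For a vector $e=(e_1,e_2,e_3,e_4)$ of signs, let $\pi(e)/9216$ be the probability that
$$(\nu_2\sigma_7,\ \nu_3\sigma_5,\ \alpha\nu_5,\ \beta\nu_3)=e.$$
Once $(\nu_2,\alpha,\beta)$ is fixed, this equation determines $\sigma_7$, $\nu_3$, $\sigma_5$ and $\nu_5$. Summing over the four cases gives the following values of $\pi(e)$, with columns indexed by $(e_2,e_3,e_4)$.
$$\small\begin{array}{c|cccccccc}
e_1&{+}{+}{+}&{-}{+}{+}&{+}{-}{+}&{-}{-}{+}&{+}{+}{-}&{-}{+}{-}&{+}{-}{-}&{-}{-}{-}\\ \hline
+&563&585&487&525&639&565&427&625\\
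-&669&615&489&675&593&635&549&575
\end{array}$$
Now let $C_{11}\notin\mathcal S$, and let $e$ have entry $-1$ exactly at those of $C_{14}$, $C_{15}$, $C_{2,10}$, $C_{2,12}$ that lie in $\mathcal S$. Separating real and imaginary fields, we get
$$\delta(\mathcal S)=\frac{11\,\pi(e)+13\,\pi(-e)}{2\cdot24\cdot9216},$$
which gives the stated table.
\end{proof}

\end{document}
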